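\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sym}{\mathfrak{S}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Two positivity problems in four variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve two positivity problems for negative powers of multi-affine polynomials. Kauers and Zeilberger conjectured that the four-variable rational function $1/(1-e_1+2e_3+4e_4)$ has positive Taylor coefficients. We prove this, with an explicit lower bound and the exact range of exponents, by extending Lieb's inequality to $\alpha$-permanents of certain indefinite matrices. Scott and Sokal asked about the complete monotonicity of negative powers of stable polynomials. For multi-affine polynomials in four variables we show that every exponent $\beta\geq 1$ works, and that this is best possible. Such polynomials need not be determinants, and the proof uses a minimum principle on a convex set of nonnegative polynomials.
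\end{abstract}

\maketitle

\section{The Kauers--Zeilberger conjecture and $\alpha$-permanents}

Br\"and\'en \cite{Br2} used results on negative powers of determinants to find all $\alpha$ for which the $\alpha$-permanent is nonnegative on positive semidefinite matrices. In this section information flows in the other direction: an inequality for $\alpha$-permanents settles a conjecture about a rational function. Let $e_k$ be the $k$th elementary symmetric polynomial in $x=(x_1,\ldots,x_4)$, and let
$$
Q=1-e_1+2e_3+4e_4 .
$$

\begin{conjecture}[Kauers and Zeilberger, \cite{KZ}]\label{kz}
All Taylor coefficients of $1/Q$ are positive.
\end{conjecture}

Questions of this kind go back to Szeg\H{o} \cite{Sz}, who proved that $1/e_2(1-x_1,1-x_2,1-x_3)$ has positive coefficients. The four-variable analogue, known as the Lewy--Askey problem, was solved by Scott and Sokal \cite{ScSo}. Conjecture \ref{kz} was proposed as a strengthening of that problem. Straub and Zudilin \cite{SZ} confirmed it for the diagonal coefficients, and to our knowledge the general case has remained open. Write $(\beta)_j=\beta(\beta+1)\cdots(\beta+j-1)$.

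\begin{theorem}\label{main1}
If $\beta\geq 1$, then the coefficient of $x_1^{n_1}x_2^{n_2}x_3^{n_3}x_4^{n_4}$ in $Q^{-\beta}$ is at least
$$
\frac{(\beta)_{n_1+n_2}\,(\beta)_{n_3+n_4}}{n_1!\,n_2!\,n_3!\,n_4!}.
$$
In particular Conjecture \ref{kz} is true. If $0<\beta<1$, then $Q^{-\beta}$ has a negative coefficient.
\end{theorem}

We call the parameter of the $\alpha$-permanent $\beta$, since it will be the exponent above. Thus for an $n\times n$ matrix $K=(k_{ij})$,
$$
\per_\beta(K)=\sum_{\sigma\in\sym_n}\beta^{c(\sigma)}\prod_{i=1}^n k_{i\sigma(i)},
$$
where $c(\sigma)$ counts the cycles of $\sigma$. For $\nn\in\NN^n$, the matrix $K[\nn]$ arises from $K$ by repeating row and column $i$ exactly $n_i$ times.

\begin{theorem}[Foata and Zeilberger, \cite{FZ}; Vere-Jones, \cite{VJ}]\label{mm}
With $X=\diag(x_1,\ldots,x_n)$,
$$
\det(I-XK)^{-\beta}=\sum_{\nn\in\NN^n}\per_\beta(K[\nn])\frac{x^\nn}{\nn!}.
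$$
\end{theorem}

We shall write $Q=\det(I-XK)$ for a hermitian matrix $K$. This matrix is indefinite, so the positivity results in \cite{Br2,ScSo} do not apply to it. However, it has two positive semidefinite diagonal blocks, and this is enough. Following \cite{Br2}, let $C(m)=\NN\cup[m-1,\infty)$.

\begin{theorem}\label{block}
Let $K_1$ and $K_2$ be hermitian positive semidefinite $m\times m$ matrices, let $L$ be any complex $m\times m$ matrix, and let
$$
K=\begin{pmatrix}K_1&L\\ L^*&K_2\end{pmatrix}.
$$
If $\beta\in C(m)$ and $\nn=(\nn',\nn'')\in\NN^m\times\NN^m$, then
$$
\per_\beta(K[\nn])\ \geq\ \per_\beta(K_1[\nn'])\,\per_\beta(K_2[\nn''])\ \geq\ 0 .
$$
\end{theorem}

For positive semidefinite $K$ and $\beta=1$ this is Lieb's inequality \cite{Lieb}. Frenkel \cite{Fr} extended that inequality to integer $\beta$ and to $\beta\geq|\nn|-1$. Our proof follows Lieb's idea of sorting the terms by their degree in $L$, and uses two lemmas. Let $\sym_s$ act on $(\CC^m)^{\otimes s}$ by permuting the factors, and put
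$$
\Omega_s=\sum_{\sigma\in\sym_s}\beta^{c(\sigma)}\sigma .
$$
This hermitian operator commutes with $\sym_s$, and with $M^{\otimes s}$ for every $m\times m$ matrix $M$. The first lemma is classical.

\begin{lemma}\label{omega}
As formal power series in the entries of $M$,
$$
\det(I-M)^{-\beta}=\sum_{s\geq0}\frac1{s!}\tr\big(\Omega_sM^{\otimes s}\big).
$$
If $\beta\in C(m)$, then every $\Omega_s$ is positive semidefinite.
\end{lemma}

\begin{proof}
The trace of $\sigma M^{\otimes s}$ is the product of $\tr(M^{j})$ over the cycle lengths $j$ of $\sigma$. By the exponential formula the series equals $\exp(\beta\sum_{j\geq1}\tr(M^j)/j)$, which gives the identity.

On the irreducible $\sym_s$-module of shape $\lambda$, the element $\Omega_s$ acts as the scalar $\prod_{(i,j)\in\lambda}(\beta+j-i)$, see \cite{Ju}. Only shapes with at most $m$ rows occur in $(\CC^m)^{\otimes s}$. If $\beta\geq m-1$, no factor is negative. If $\beta\in\NN$ and some factor is negative, then $\lambda$ contains the box $(\beta+1,1)$ and the product is zero.
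\end{proof}

\begin{lemma}\label{gamma}
Let $K$ be a hermitian positive semidefinite $m\times m$ matrix, let $X=\diag(x_1,\ldots,x_m)$ and let $Y=(I-XK)^{-1}X$. If $\beta\in C(m)$, then each Taylor coefficient of
$$
\Gamma_s=\det(I-XK)^{-\beta}\,\Omega_sY^{\otimes s}
$$
is a positive semidefinite operator on $(\CC^m)^{\otimes s}$.
\end{lemma}

\begin{proof}
For any $m\times m$ matrix $H$,
$$
\det(I-XK)^{-\beta}\det(I-YH)^{-\beta}=\det\big(I-X(K+H)\big)^{-\beta}.
$$
Expand by Lemma \ref{omega} and compare the parts of degree $s$ in $H$. Since $\Omega_NX^{\otimes N}$ commutes with $\sym_N$, we obtain
$$
\tr\big(\Gamma_sH^{\otimes s}\big)=\sum_{N\geq s}\frac1{(N-s)!}\tr\Big(\Omega_NX^{\otimes N}\big(H^{\otimes s}\otimes K^{\otimes(N-s)}\big)\Big).
$$
The right-hand side is $\tr(\Gamma_s'H^{\otimes s})$, where
$$
\Gamma'_s=\sum_{N\geq s}\frac1{(N-s)!}\tr_{s+1,\ldots,N}\big(T_N\,\Omega_NX^{\otimes N}\,T_N\big),\qquad T_N=I^{\otimes s}\otimes(K^{1/2})^{\otimes(N-s)},
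$$
and $\tr_{s+1,\ldots,N}$ is the partial trace over the last $N-s$ factors. The coefficients of $\Gamma_s$ and $\Gamma_s'$ commute with $\sym_s$. The space of operators commuting with $\sym_s$ is closed under adjoints and is spanned by the operators $H^{\otimes s}$. Hence $\Gamma_s=\Gamma_s'$.

The coefficient of $x^\nn$ in $X^{\otimes N}$ is an orthogonal projection commuting with $\Omega_N$. So $\Omega_NX^{\otimes N}$ has positive semidefinite coefficients. Multiplying on both sides by $T_N$ and taking a partial trace preserve this property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{block}]
Split $X=X_1\oplus X_2$ according to the blocks. Let $D_i=\det(I-X_iK_i)$, and let $Y_i$ and $\Gamma_s^{(i)}$ be the series that Lemma \ref{gamma} attaches to $K_i$ and $X_i$. Then
$$
\det(I-XK)=D_1D_2\det\begin{pmatrix}I&-Y_1L\\-Y_2L^*&I\end{pmatrix}=D_1D_2\det(I-Y_1LY_2L^*).
$$
Let $\Omega_s^{+}$ be the Moore--Penrose inverse of $\Omega_s$, and let $R_s=(\Omega_s^{+})^{1/2}L^{\otimes s}$. The operator $(\Omega_s^{+})^{1/2}$ is a polynomial in $\Omega_s$, so it commutes with all $s$th tensor powers. Since $\Omega_s^2\Omega_s^+=\Omega_s$, Lemma \ref{omega} gives
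$$
\det(I-XK)^{-\beta}=\sum_{s\geq0}\frac1{s!}\tr\Big(\Gamma_s^{(1)}R_s\,\Gamma_s^{(2)}R_s^*\Big).
$$
The product of two positive semidefinite operators has nonnegative trace. By Lemma \ref{gamma} every summand therefore has nonnegative Taylor coefficients. The summand with $s=0$ is $D_1^{-\beta}D_2^{-\beta}$, and the result follows from Theorem \ref{mm}.
\end{proof}

To see that the range of exponents in Theorem \ref{main1} is exact we use one more result. A smooth function $f$ on an open subset of $\RR^n$ is \emph{completely monotone} if $(-\partial_1)^{j_1}\cdots(-\partial_n)^{j_n}f\geq0$ there for all $j_1,\ldots,j_n\in\NN$. Let $\RR_{++}=(0,\infty)$.

\begin{theorem}[Scott and Sokal, \cite{ScSo}]\label{quad}
Let $\beta>0$ and $n\geq2$. Then $e_2(x_1,\ldots,x_n)^{-\beta}$ is completely monotone on $\RR_{++}^n$ if and only if $\beta\geq(n-2)/2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
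The skew-symmetric matrix
$$
S=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}
$$
has Pfaffian $3$. Hence the principal minors of $iS$ of orders $1,2,3,4$ are $0,-1,0,9$, and those of $aI+iS$ are
\begin{equation}\label{minors}
a,\qquad a^2-1,\qquad a^3-3a,\qquad a^4-6a^2+9 .
\end{equation}
For the hermitian matrix $K=I+iS$ they are $1,0,-2,4$, so $\det(I-XK)=Q$. Both diagonal $2\times2$ blocks of $K$ equal
$\left(\begin{smallmatrix}1&i\\-i&1\end{smallmatrix}\right)$,
which is positive semidefinite. If $\beta\geq1$, then by Theorems \ref{mm} and \ref{block} the series
$$
Q^{-\beta}-(1-x_1-x_2)^{-\beta}(1-x_3-x_4)^{-\beta}
$$
has nonnegative coefficients. This is the stated bound.

Conversely, suppose that $\beta>0$ and that $Q^{-\beta}$ has nonnegative coefficients. As in \cite{KZ}, substitute $x_j/(1-\lambda x_j)$ for $x_j$ and multiply by $\prod_j(1-\lambda x_j)^{-\beta}$, where $\lambda=\sqrt3-1$. The coefficients stay nonnegative, and $K$ is replaced by $K+\lambda I=\sqrt3I+iS$. By \eqref{minors},
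$$
\det\big(I-X(K+\lambda I)\big)=1-\sqrt3e_1+2e_2=2e_2(t\one-x),\qquad t=\sqrt3/6,
$$
where $\one=(1,1,1,1)$. By homogeneity, $e_2(t\one-x)^{-\beta}$ has nonnegative coefficients for every $t>0$.

Given $y\in\RR_{++}^4$, take $t>\max_jy_j$ and put $x=t\one-y$. The function $r\mapsto e_2(t\one-rx)^{-\beta}$ is analytic on $[0,1]$, so by Pringsheim's theorem its Taylor series has radius of convergence greater than $1$. The four-variable series therefore converges absolutely near $x$ and may be differentiated termwise. Thus $e_2^{-\beta}$ is completely monotone on $\RR^4_{++}$, and $\beta\geq1$ by Theorem \ref{quad}.
\end{proof}

\begin{remark}
The matrix $\sqrt3I+iS$ is positive semidefinite of rank two. It encodes a complex determinantal representation of $e_2$, as used in \cite{ScSo}, and $K$ is obtained from it by lowering the diagonal. Theorem \ref{block} also applies to $2I-J$, where $J$ is the $4\times4$ matrix of ones. This recovers the known positivity of $1/(1-e_1+4e_3-16e_4)$, which has an elementary proof by a similar splitting of the variables into pairs \cite{GRZ}.
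\end{remark}

\section{Stable polynomials and complete monotonicity}

A real polynomial is \emph{stable} if it does not vanish when all variables have positive imaginary part. This is the inhomogeneous form of hyperbolicity with respect to the positive orthant. A polynomial is \emph{multi-affine} if it has degree at most one in each variable. Examples with both properties are $\det(X+K)$ for hermitian $K$, and the polynomials $\per(b_1,\ldots,b_k,x,\ldots,x)$ with $b_j\in\RR_{++}^n$ from Bapat's conjecture, see \cite{Br2}. The work of Scott and Sokal \cite{ScSo} raises the following question.

\begin{problem}\label{prob}
For which $\beta>0$ is $P^{-\beta}$ completely monotone on $\RR_{++}^n$ for every stable multi-affine polynomial $P$ in $n$ variables with nonnegative coefficients?
\end{problem}

Scott and Sokal obtained sharp exponents for determinants and for quadratic forms. For general hyperbolic polynomials and large exponents, see the recent paper of Wei \cite{Wei}. Theorem \ref{quad} shows that $\beta\geq(n-2)/2$ is necessary in Problem \ref{prob}. In four variables it is also sufficient.

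\begin{theorem}\label{main2}
Let $P$ be a stable multi-affine polynomial in four variables with nonnegative coefficients. Then $P^{-\beta}$ is completely monotone on $\RR_{++}^4$ for all $\beta\geq1$. For $0<\beta<1$ this fails when $P=e_2$.
\end{theorem}

Note that $P$ need not be homogeneous. The polynomials in Theorem \ref{main2} form a set with nonempty interior in $\RR^{16}$, whereas the polynomials $c\det(X+K)$ with $K$ hermitian depend on only $14$ parameters.

We use the standard fact that a partial derivative of a stable polynomial is stable or zero, together with the next two results.

\begin{lemma}[Br\"and\'en, \cite{Br1}]\label{ray}
If $P$ is stable and multi-affine, then $\partial_iP\,\partial_jP-P\,\partial_i\partial_jP\geq0$ on $\RR^n$ for all $i,j$.
\end{lemma}

Let $V=\operatorname{span}_\RR\{1,z,w,zw\}$. A polynomial in $z,w$ is \emph{biquadratic} if it has degree at most two in each variable.

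\begin{lemma}[Terpstra, \cite{Te}]\label{terp}
A biquadratic polynomial that is nonnegative on $\RR^2$ is a sum of squares of elements of $V$.
\end{lemma}

In the proof of Theorem \ref{main2} each square will cost $1/2$ in the exponent. Two squares do not suffice in general, but the following refinement will let us pay for only two.

\begin{lemma}\label{free}
A nonnegative biquadratic polynomial $\Delta$ may be written as $\Delta=f_1^2+\cdots+f_r^2$, with $r\leq4$ and $f_k\in V$, so that the following holds. For each $k\geq3$ and each $a\in V$ there is a constant $c$ with $|af_k|\leq c\Delta$ on $\RR^2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{terp} and diagonalize the Gram matrix to get a representation with $f_1,\ldots,f_r$ linearly independent. Let $E\subseteq V$ be their span. We may assume $r\geq3$. Homogenize, so that $V$ is the space of bilinear forms on $\RR^2\times\RR^2$.

If the $f_k$ have no common zero on $\RR\mathrm{P}^1\times\RR\mathrm{P}^1$, the bound follows by compactness. Otherwise $r=3$, and $E$ consists of all forms vanishing at some point $(p,q)$. Choose bases $s,s'$ and $t,t'$ of linear forms on the two factors with $s(p)=t(q)=0$. Then $E=\operatorname{span}\{st,st',s't\}$. After an orthogonal transformation of $(f_1,f_2,f_3)$ we may assume that $f_3$ is a multiple of $st$. Since
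$$
(s't')(st)=(st')(s't),
$$
every $af_3$ with $a\in V$ is a linear combination of products of two elements of $E$. Each such product is bounded in absolute value by a multiple of $\Delta$.
\end{proof}

From now on let
$$
A=zw-1\qquad\text{and}\qquad \Lambda=\{(z,w)\in\RR_{++}^2: zw>1\}.
$$
For $g\in V$ define the polynomial $\widehat g(t)=t\,g(t,1/t)$. It has degree at most two, and it is zero exactly when $g\in\RR A$.

\begin{lemma}\label{gauss}
If $\beta\geq1$, $g\in V$ and $\widehat g\geq0$ on $\RR$, then $A^{-\beta}e^{g/A}$ is completely monotone on $\Lambda$.
\end{lemma}

\begin{proof}
Write $\widehat g=(p_1t-q_1)^2+(p_2t-q_2)^2$. Let $\xi_k=(q_k,p_k)^T$ and
$M=\left(\begin{smallmatrix}z&1\\1&w\end{smallmatrix}\right)$.
Then $g/A$ differs by a constant from $\xi_1^TM^{-1}\xi_1+\xi_2^TM^{-1}\xi_2$. On $\Lambda$ we have
$$
A^{-1/2}e^{\xi^TM^{-1}\xi}=\frac1\pi\int_{\RR^2}e^{-\eta^TM\eta+2\xi^T\eta}\,d\eta,
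\qquad
A^{1-\beta}=\sum_{j\geq0}\frac{(\beta-1)_j}{j!}(zw)^{1-\beta-j}.
$$
These functions are completely monotone, and hence so are their products.
\end{proof}

Define the entire function
$$
F(\rho)=\sum_{j\geq0}\frac{\rho^j}{(\beta)_j\,j!}.
$$
It satisfies $\rho F''+\beta F'=F$. Since $F(s^2)=\Gamma(\beta)s^{1-\beta}I_{\beta-1}(2s)$, the usual asymptotics of the modified Bessel function give a constant $c_\beta>0$ such that
\begin{equation}\label{bessel}
F(s^2)=c_\beta\,s^{1/2-\beta}e^{2s}\,(1+o(1))\qquad\text{as } s\to\infty,\ |\arg s|\leq\pi/4 .
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{key}
Let $\beta\geq1$, and let $h\in V$ satisfy $\widehat h\geq0$ on $\RR$. Let $\Delta_0$ be a nonnegative biquadratic polynomial with $4\Delta_0\leq h^2$ on the real hyperbola $A=0$. Then $A^{-\beta}e^{h/A}F(\Delta_0/A^2)$ is completely monotone on $\Lambda$.
\end{lemma}

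\begin{proof}
Fix $\omega\in\Lambda$ and $i,j\in\NN$. For a function $\Phi$ analytic near $\omega$ put
$$
\ell(\Phi)=(-\partial_z)^i(-\partial_w)^j\big(A^{-\beta}e^{h/A}\,\Phi\big)(\omega).
$$
For $g\in V$ let $\Delta_g=\Delta_0+Ag$ and $\rho_g=\Delta_g/A^2$. Define smooth functions on $V$ by
$$
U(g)=\ell\big(F(\rho_g)\big)\qquad\text{and}\qquad U_0(g)=F\big(\rho_g(\omega)\big).
$$
The set $\mathcal C=\{g\in V:\Delta_g\geq0\text{ on }\RR^2\}$ is closed and contains $0$, and $U_0\geq1$ on $\mathcal C$. We must prove that $U(0)\geq0$. It suffices to show that $W=U+\varepsilon U_0$ is nonnegative on $\mathcal C$ for every $\varepsilon>0$.

\smallskip
\emph{Step 1: the set $\{g\in\mathcal C:W(g)\leq0\}$ is compact.}
Suppose that it contains a sequence of elements $g$ tending to infinity. For each of them use Lemma \ref{free} to write
$$
\Delta_g=\sum_{k=1}^4(a_kA+b_k)^2,\qquad a=(a_1,\ldots,a_4)\in\RR^4,\quad b_k\in\operatorname{span}\{1,z,w\}.
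$$
On the hyperbola we have $\sum_kb_k^2=\Delta_0$. Evaluating at three of its points shows that the coefficients of the $b_k$ stay bounded. Hence $|a|\to\infty$. After passing to a subsequence, $\sum_ka_kb_k/|a|$ converges to some $f\in V$. By the Cauchy--Schwarz inequality, $4f^2\leq4\Delta_0\leq h^2$ on the hyperbola, and so $\widehat h+2\widehat f\geq0$ on $\RR$.

On a small complex neighborhood of $\omega$ we have, uniformly,
$$
\sqrt{\rho_g}=|a|+f/A+o(1).
$$
By \eqref{bessel}, the functions $F(\rho_g)/U_0(g)$ converge uniformly on this neighborhood to $c\,e^{2f/A}$, where $c=e^{-2f(\omega)/A(\omega)}$. Their derivatives at $\omega$ converge as well. Thus $U(g)/U_0(g)\to c\,\ell(e^{2f/A})$, which is nonnegative by Lemma \ref{gauss}. This contradicts $U(g)/U_0(g)\leq-\varepsilon$.

\smallskip
\emph{Step 2: the minimum principle.}
Suppose that $W$ takes a negative value on $\mathcal C$. By Step 1 it attains a negative minimum at some $g\in\mathcal C$. Write $\Delta_g=f_1^2+\cdots+f_r^2$ as in Lemma \ref{free}, and let $D_f$ denote the derivative on $V$ in the direction $f$. Then
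$$
D_f^2F(\rho_g)=(f/A)^2F''(\rho_g)\qquad\text{and}\qquad D_AF(\rho_g)=F'(\rho_g).
$$
Both $U$ and $U_0$ are linear functionals of $F(\rho_g)$, so the differential equation for $F$ gives
\begin{equation}\label{pde}
W(g)=\sum_{k=1}^rD_{f_k}^2W(g)+\beta D_AW(g).
\end{equation}
We now test the minimality of $g$ along three kinds of curves in $\mathcal C$.
\begin{enumerate}
\item For $t\geq0$ we have $g+tA\in\mathcal C$. Hence $D_AW(g)\geq0$.
\item For every $k$ and every real $t$ we have $g+2tf_k+t^2A\in\mathcal C$, because this change replaces $f_k^2$ by $(f_k+tA)^2$. The second derivative at $t=0$ gives $D_{f_k}^2W(g)\geq-\frac12D_AW(g)$.
\item For $k\geq3$ and $|t|$ small we have $g+tf_k\in\mathcal C$, because $|Af_k|\leq c\Delta_g$. Hence $D_{f_k}^2W(g)\geq0$.
\end{enumerate}
Use the second inequality for $k\leq2$ and the third for $k\geq3$. Together with the first and \eqref{pde}, they give
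$$
W(g)\geq(\beta-1)D_AW(g)\geq0,
$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The last assertion is contained in Theorem \ref{quad}. Let $\beta\geq1$. Completely monotone functions on an open orthant form a convex cone that is closed under pointwise limits, so we may perturb $P$.

First replace $P$ by
$$
P\Big(\frac{x_1}{1+\varepsilon x_1},\ldots,\frac{x_4}{1+\varepsilon x_4}\Big)\prod_{j=1}^4(1+\varepsilon x_j),\qquad\varepsilon>0 .
$$
This preserves the hypotheses and makes the coefficient of $x_1x_2x_3x_4$ positive. Then
$$
\partial_1\partial_2P=\lambda\big((x_3+c_3)(x_4+c_4)-\kappa\big),
$$
where $\lambda>0$ and $c_3,c_4\geq0$, and where $\kappa\geq0$ by Lemma \ref{ray}. Next replace $P$ by $P+\varepsilon(\partial_3+\partial_4)P$. This polynomial is stable. Indeed, if $x$ has all coordinates in the upper half-plane, then the zeros of $p(t)=P(x_1,x_2,x_3+t,x_4+t)$ lie in the open lower half-plane, so $p'(0)/p(0)$ is zero or nonreal. The replacement increases $c_3$ and $c_4$ by $\varepsilon$, and $\kappa$ by $\varepsilon^2$. We may therefore assume $\kappa>0$.

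Put $z=(x_3+c_3)/\sqrt\kappa$ and $w=(x_4+c_4)/\sqrt\kappa$, and divide $P$ by $\lambda\kappa$. Then
$$
P=Ax_1x_2+Bx_1+Cx_2+D,\qquad A=zw-1,\quad B,C,D\in V.
$$
At points of $\RR_{++}^4$ we have $(z,w)\in\Lambda$ and $B,C\geq0$. By Lemma \ref{ray} the biquadratic polynomial $\Delta=BC-AD$ is nonnegative on $\RR^2$. The same lemma applied to $\partial_1P=Ax_2+B$ gives $A\,\partial_zB-wB\geq0$. Evaluating at $(t,1/t)$ shows that $\widehat B\leq0$ on $\RR$. Similarly $\widehat C\leq0$.

Let $s_1=x_1+C/A$ and $s_2=x_2+B/A$, so that $P=A(s_1s_2-\Delta/A^2)$. On $\RR_{++}^4$ we have $s_1,s_2>0$ and $0\leq\Delta/A^2<s_1s_2$. The binomial series and Euler's integral for the gamma function give
\begin{align*}
P^{-\beta}&=A^{-\beta}\sum_{j\geq0}\frac{(\beta)_j}{j!}\Big(\frac{\Delta}{A^2}\Big)^{j}(s_1s_2)^{-\beta-j}\\
&=\frac1{\Gamma(\beta)^2}\int_0^\infty\!\!\int_0^\infty e^{-ux_1-vx_2}\,(uv)^{\beta-1}\,\Psi_{u,v}(z,w)\,du\,dv,
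\end{align*}
where all terms are nonnegative and
$$
\Psi_{u,v}=A^{-\beta}e^{-(uC+vB)/A}F\big(uv\Delta/A^2\big).
$$
For $u,v>0$ let $h=-(uC+vB)$ and $\Delta_0=uv\Delta$. Then $\widehat h\geq0$, and on the hyperbola $A=0$ we have
$$
h^2-4\Delta_0=(uC-vB)^2\geq0 .
$$
By Lemma \ref{key} the function $\Psi_{u,v}$ is completely monotone on $\Lambda$. Thus the integrand is completely monotone in $(x_1,\ldots,x_4)\in\RR_{++}^4$. Approximating by Riemann sums, so is its integral over any compact square in $\RR_{++}^2$. Letting the squares exhaust $\RR_{++}^2$ completes the proof.
\end{proof}

The Lewy--Askey problem, in its nonnegativity form, is the case $q(t)=(1-t)^2$ of the following corollary.

\begin{corollary}
Suppose that all zeros of the real polynomial $q(t)=1+\sum_{k=1}^4\binom4k a_kt^k$ are real and positive. Then $(1+a_1e_1+a_2e_2+a_3e_3+a_4e_4)^{-\beta}$ has nonnegative Taylor coefficients for all $\beta\geq1$.
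\end{corollary}

\begin{proof}
The polynomial $P=1+\sum_k(-1)^ka_ke_k$ has nonnegative coefficients, and it is stable by the Grace--Walsh--Szeg\H{o} theorem. Apply Theorem \ref{main2} and let $x\to0$ in each derivative of $P^{-\beta}$.
\end{proof}

\begin{remark}
We have not solved Problem \ref{prob} for $n\geq5$. The proof of Lemma \ref{key} needs every nonnegative $\Delta_g$ to be a sum of squares, and Lemma \ref{terp} does not extend to three variables. In particular the results above do not decide the conjecture of Scott and Sokal \cite{ScSo} that $e_r(x_1,\ldots,x_n)^{-\beta}$ is completely monotone for all $\beta\geq(n-r)/2$.
\end{remark}

\end{document}
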